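\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\e{\varepsilon}
\def\t{\vartheta}

\begin{document}

\title{On the Berkes--Weber criterion for series of dilated functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{dilated functions, almost everywhere convergence, orthogonal systems, GCD sums}

\begin{abstract}
Berkes and Weber showed that $\sum c_nf(k_nx)$ converges almost everywhere when the coefficients, weighted by a GCD sum, form a universal sequence. We give a short proof, with a smaller weight and without Carleson's theorem. The same counting lemma yields their other main theorems. Their criterion carries an addendum for square summable Fourier majorants, which we show to be false.
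\end{abstract}

\maketitle

\section{\bf Introduction and preliminary results}

Write $e(x)=e^{2\pi ix}$ and $e_j(x)=e(jx)$. Let $f\sim\sum_{j\ne0}a_je_j$ belong to $L^2(\T)$, where $\T=\mathbb R/\Z$, and put $f_k(x)=f(kx)$. Given positive integers $K=\{k_1<k_2<\cdots\}$ and reals $c_n$, we consider
\begin{equation}\label{series}
\sum_{n\ge1}c_nf_{k_n}.
\end{equation}
If $\sum|a_j|<\infty$, then $\sum c_n^2<\infty$ implies a.e.\ convergence, as Gaposhkin \cite{G} deduced from Carleson's theorem. For rougher $f$ the known criteria involve arithmetic weights; see \cite{Br,W1}, and for later work \cite{ABS,ABSW,BW2,W2}. Berkes and Weber \cite{BW} use the weights
$$\t_K(k)=\sum_{\ell\in K,\ \ell\ne k}\frac{(k,\ell)}{k\vee\ell},\qquad A(k)=\sum_{d|k}\frac{\phi(d)}d,\qquad \sigma_u(k)=\sum_{d|k}d^u .$$
Their main criterion is \cite[Theorem 2.4]{BW} (we follow the numbering of the arXiv version). Its proof treats an absolutely convergent part of $f$ by the Carleson--Hunt theorem, and the rest by quadratic form estimates and Schur's extension theorem. The corollary with weight $A(k)$ also uses a sieve bound of van Lint and Richert.

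We keep their splitting of $f$ and the idea of extending to an orthonormal system. Our point is that the two parts of $f$ satisfy the same Bessel inequality, so that no maximal estimate is needed for either. The arithmetic reduces to the following lemma, proved in Section \ref{aux} without a sieve.

\begin{lemma}\label{count}
Let $g=\sum_{2^v\le|j|<2^{v+1}}b_je_j$ with $|b_j|\le b$, and let $A_v(k)$ be the sum of $\phi(d)/d$ over the divisors $d<2^{v+1}$ of $k$. For any set $K$ of positive integers and any finitely supported $(x_k)_{k\in K}$,
$$\Big\|\sum_kx_kg_k\Big\|_2^2\le2^{v+3}b^2\sum_k|x_k|^2\min\big\{1\vee\t_K(k),\,A_v(k)\big\}.$$
\end{lemma}

The closest earlier estimates are \cite[Lemma 1.10]{BW} and the lemma in \cite[Section 3]{BW2}, where row sums are likewise grouped by the value of $k/(k,\ell)$. Throughout, $C$ denotes a positive constant that may change from line to line.

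\section{\bf Main results}

A sequence $(\gamma_n)$ is called \emph{universal} if $\sum\gamma_n\varphi_n$ converges a.e.\ for each orthonormal system $(\varphi_n)$ on a bounded interval. We call a positive non-increasing sequence $\e(j)$ a \emph{majorant} of $f$ if
$$\Sigma:=\sum_{|a_j|>\e(|j|)}|a_j|<\infty .$$

\begin{theorem}\label{main}
Suppose that $f$ has a majorant such that, for some positive integers $j_1<j_2<\cdots$,
\begin{equation}\label{H1}
\sum_rj_{r+1}^{1/2}\e(j_r)<\infty .
\end{equation}
Let $w_n\ge\min\{1\vee\t_K(k_n),A(k_n)\}$ be finite. If $(c_n\sqrt{w_n})$ is universal, then \eqref{series} converges a.e.
\end{theorem}

The choice $w_n=1\vee\t_K(k_n)$ is \cite[Theorem 2.4]{BW}, apart from the addendum discussed below. The choice $w_n=A(k_n)$ shows that, under \eqref{H1}, it suffices to have
\begin{equation}\label{Acond}
\sum_nc_n^2A(k_n)(\log n)^2<\infty .
\end{equation}

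The next result is \cite[Theorem 2.8]{BW}. The proof given there is written for $k_n=n$; ours covers every $K$.

\begin{theorem}\label{power}
If $a_j=O(|j|^{-s})$ with $s>1/2$, and $\sum c_n^2\sigma_{1-2s}(k_n)(\log n)^2<\infty$, then \eqref{series} converges a.e.
\end{theorem}

We turn to the weaker hypothesis
\begin{equation}\label{H2}
\sum_j\e(j)^2<\infty .
\end{equation}

\begin{corollary}\label{blocks}
Suppose that $f$ has a majorant satisfying \eqref{H2}.

{\rm a)} Let $\mu>1$, and let $I$ run through the sets $K\cap[\mu^i,\mu^{i+1})$, $i\ge0$. If $\sup_I\sup_{k\in I}\t_I(k)<\infty$, then
$$\sum_I\Big\|\sum_{k_n\in I}c_nf_{k_n}\Big\|_2^2\le C\sum_nc_n^2 .$$
If $(a_j)$ and $(c_n)$ each have constant sign, the left side is at least $\|f\|_2^2\sum c_n^2$.

{\rm b)} If $\log k_n=O(\log n)$ and \eqref{Acond} holds, then \eqref{series} converges a.e.
\end{corollary}

Part a) contains the mean convergence result \cite[Theorem 2.1]{BW}, whose lower bound presupposes a normalization of $f$. Indeed, the hypothesis made there, $\sum_vM^v\sup_{M^v\le|j|<M^{v+1}}|a_j|^2<\infty$, gives \eqref{H2} for $\e(j)=1/j+\sup_{|i|\ge j}|a_i|$.

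Addendum b) of \cite[Theorem 2.4]{BW} asserts that \eqref{H2} may replace \eqref{H1}, and \cite[Corollary 2.6]{BW} asserts that \eqref{H2} and \eqref{Acond} suffice for every $K$. The argument, in \cite[Lemma 5.1]{BW}, applies to arbitrary sets an orthogonality relation established only for sets with $\max K/\min K$ bounded. We do not prove these two assertions, because both are false.

\begin{theorem}\label{counter}
There are a real $f$, a majorant satisfying \eqref{H2} with $\Sigma=0$, a set $K$ and reals $c_n$ such that
\begin{equation}\label{Tcond}
\sum_nc_n^2\big(1+\t_K(k_n)\big)(\log n)^2<\infty,
\end{equation}
while \eqref{series} diverges on a set of positive measure. The same is true with \eqref{Acond} in place of \eqref{Tcond}.
\end{theorem}

By the Rademacher--Menshov theorem, \eqref{Tcond} makes $c_n(1\vee\t_K(k_n))^{1/2}$ universal. Thus Theorem \ref{counter} contradicts the addendum.

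The proof of Theorem \ref{main} consists of the two lemmas proved in Section \ref{aux} and the few lines of Section \ref{pmain}. The counterexample occupies the last section and is used nowhere else.

\section{\bf Auxiliary results}\label{aux}

\begin{proof}[Proof of Lemma \ref{count}]
Put $k'=k/(k,\ell)$ and $\ell'=\ell/(k,\ell)$. The nonzero solutions of $ik=j\ell$ are $i=u\ell'$, $j=uk'$ with $u\ne0$. Both $|i|$ and $|j|$ must lie in $[2^v,2^{v+1})$. Hence
$$|\langle g_k,g_\ell\rangle|\le\frac{2^{v+2}b^2}{k'\vee\ell'}=2^{v+2}b^2\,\frac{(k,\ell)}{k\vee\ell},$$
and the scalar product vanishes unless $k'<2^{v+1}$ and $\ell'<2k'$.

The row sum $\sum_{\ell\in K}|\langle g_k,g_\ell\rangle|$ is therefore at most $2^{v+2}b^2(1+\t_K(k))$. It is also at most $2^{v+3}b^2A_v(k)$, since each value $k'=d$ admits at most $2\phi(d)$ values of $\ell'$. Now expand the square and use $2|x_kx_\ell|\le|x_k|^2+|x_\ell|^2$.
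\end{proof}

The next lemma is Schur's (see \cite[p.~56]{O}). We include the standard operator proof.

\begin{lemma}\label{schur}
Let $h_n\in L^2(X)$ satisfy $\|\sum x_nh_n\|_2^2\le\sum|x_n|^2$ for all finite sequences. Then the $h_n$ extend to an orthonormal system on the disjoint union of $X$ and a unit interval. The system is real if the $h_n$ are.
\end{lemma}

\begin{proof}
Let $(\delta_n)$ be a real orthonormal basis of $L^2$ of the interval. The operator $S:\delta_n\mapsto h_n$ is a contraction, and the functions $S\delta_n\oplus(I-S^*S)^{1/2}\delta_n$ are orthonormal.
\end{proof}

Two classical theorems will be needed after Section \ref{pmain}; see \cite[Chapter XIII]{Z}. The first is the Rademacher--Menshov theorem. By Lemma \ref{schur} it applies to any $(h_n)$ as above, and gives
\begin{equation}\label{RM}
\Big\|\sup_N\Big|\sum_{n\le N}\gamma_nh_n\Big|\Big\|_2^2\le C\sum_n|\gamma_n|^2\log^2(n+1).
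\end{equation}
The second is Kolmogorov's theorem on lacunary partial sums. For $F\in L^2(\T)$, the Fourier sums of orders $2^r-1$ converge a.e., and the supremum of their moduli has $L^2$ norm at most $C\|F\|_2$.

\section{\bf Proof of Theorem \ref{main}}\label{pmain}

Write $f=f^\flat+\sum_{v\ge0}g^{(v)}$. Here $f^\flat$ collects the terms with $|a_j|>\e(|j|)$, and $g^{(v)}$ collects the remaining terms with $2^v\le|j|<2^{v+1}$. For fixed $j$ the functions $e_{jk_n}$ are orthonormal, so the triangle inequality gives
\begin{equation}\label{flat}
\Big\|\sum_nx_nf^\flat_{k_n}\Big\|_2\le\Sigma\Big(\sum_n|x_n|^2\Big)^{1/2}.
\end{equation}
Apply Lemma \ref{count} to each $g^{(v)}$ and add. Since $w_n\ge1$,
$$\Big\|\sum_nx_nf_{k_n}\Big\|_2\le\Lambda\Big(\sum_n|x_n|^2w_n\Big)^{1/2},\qquad\Lambda=\Sigma+\sum_v2^{(v+3)/2}\e(2^v).$$
The constant $\Lambda$ is finite by \eqref{H1}, because
$$\sum_{j_r\le2^v<j_{r+1}}2^{v/2}\e(2^v)\le4j_{r+1}^{1/2}\e(j_r).$$
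By Lemma \ref{schur}, the real parts of $h_n=f_{k_n}/(\Lambda\sqrt{w_n})$ extend to an orthonormal system on $[0,2)$, and so do the imaginary parts. As $(c_n\sqrt{w_n})$ is universal, the series $\sum c_nf_{k_n}=\Lambda\sum c_n\sqrt{w_n}\,h_n$ converges a.e. \qed

\section{\bf Proof of Theorem \ref{power}}\label{ppower}

Take $\e(j)=Cj^{-s}$ with $C$ so large that $f^\flat=0$. Put $K_r=K\cap[2^r,2^{r+1})$. For $k\in K_r$ the spectrum of $g^{(v)}_k$ lies in $2^{r+v}\le|m|<2^{r+v+2}$, and each $m$ belongs to at most two of these ranges. Hence
\begin{equation}\label{overlap}
\Big\|\sum_{k\in K_r}x_k\sum_vg^{(v)}_k\Big\|_2^2\le2\sum_v\Big\|\sum_{k\in K_r}x_kg^{(v)}_k\Big\|_2^2 .
\end{equation}
Summing a geometric series for each divisor of $k$, we also have
\begin{equation}\label{sigma}
\sum_v2^{v(1-2s)}A_v(k)\le C\sigma_{1-2s}(k).
\end{equation}
By Lemma \ref{count}, the left side of \eqref{overlap} is thus at most $C\sum|x_k|^2\sigma_{1-2s}(k)$. Let $M_r$ be the largest modulus of a partial sum of $\sum_{k_n\in K_r}c_nf_{k_n}$. Then \eqref{RM} gives $\sum_r\|M_r\|_2^2<\infty$, so $M_r\to0$ a.e. It remains to prove convergence along the ends of the blocks $K_r$.

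Put $v_n=(s-\frac12)^{-1}\log_2n$. Then $\|\sum_{v>v_n}g^{(v)}\|_2\le C/n$, and $\sum|c_n|/n<\infty$. So the terms with $v>v_n$ form an a.e.\ absolutely convergent series. For the others, set
$$F_{r,v}=\sum_{k_n\in K_r,\ v_n\ge v}c_ng^{(v)}_{k_n},\qquad\beta_v^2=\sum_r\|F_{r,v}\|_2^2 .$$
Lemma \ref{count} and \eqref{sigma} give
$$\sum_v(v+1)^2\beta_v^2\le C\sum_nc_n^2(v_n+1)^2\sigma_{1-2s}(k_n)<\infty,$$
whence $\sum\beta_v<\infty$. For fixed $v$, apply Kolmogorov's theorem to the even and the odd $r$ separately. It shows that $\sum_rF_{r,v}$ converges a.e., with a maximal function of norm at most $C\beta_v$. These maximal functions have an a.e.\ finite sum. By dominated convergence in $v$, the series $\sum_r\sum_vF_{r,v}$ converges a.e. \qed

\section{\bf Proof of Corollary \ref{blocks}}

Condition \eqref{H2} gives $\sum_v2^v\e(2^v)^2<\infty$. By \eqref{flat}, \eqref{overlap} and Lemma \ref{count}, every $I\subset K_r$ satisfies
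$$\Big\|\sum_{k\in I}x_kf_k\Big\|_2^2\le C\sum_{k\in I}|x_k|^2\min\{1\vee\t_I(k),A(k)\}.$$
Each block in a) meets boundedly many $K_r$, so the upper bound follows. The lower bound holds because all cross terms are nonnegative.

In b), \eqref{RM} gives $M_r\to0$ a.e.\ as in Section \ref{ppower}. Since $r=O(\log(n+1))$ for $k_n\in K_r$, the block sums $F_r=\sum_{k_n\in K_r}c_nf_{k_n}$ satisfy $\sum(r+1)^2\|F_r\|_2^2<\infty$. Hence $\sum|F_r|<\infty$ a.e. \qed

\section{\bf Proof of Theorem \ref{counter}}

We combine two effects. A rearranged trigonometric polynomial can nearly attain the bound \eqref{RM}. Also, the quadratic form with kernel
$$G(k,\ell)=(k,\ell)/\sqrt{k\ell}$$
can be much larger than the weights $\t$ and $A$ suggest. A Rokhlin tower lets a single function show both effects. Below, $\nu$ is a large integer and the constants $C$ are absolute.

\begin{lemma}\label{rearr}
There are $T\le e^{C\nu\log\nu}$, distinct integers $m_1,\dots,m_T$ and complex $\gamma_t$ with $\sum|\gamma_t|^2\le1$, such that the open set
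$$J=\Big\{x\in\T:\ \max_\tau\Big|\sum_{t\le\tau}\gamma_te(m_tx)\Big|>\nu/60\Big\}$$
has measure greater than $1/6$.
\end{lemma}

Karagulyan \cite{K} obtained the order $\log T$ for the $L^2$ norm of such maximal sums, and $\sqrt{\log T}$ in weak type. We need a bound close to $\log T$ on a set of fixed measure.

\begin{proof}
Take a prime $q\in[\nu,2\nu]$. For $0\le s<q$ define on $\F_q^2$
$$h_s(x,y)=e(s/q)\Big({\bf 1}_{y=sx}-\frac1q\Big)=\frac{e(s/q)}q\sum_{u\ne0}e\big(u(y-sx)/q\big).$$
The $h_s$ have disjoint spectra, $|h_s|\le1$, and $\sum_s\|h_s\|_2^2\le1$ for the normalized measure. Their sum $h$ vanishes if $x=0$, and equals $e(t/q)$ if $x\ne0$ and $y=tx$.

Order the tensor products $h_{\bf s}=h_{s_1}\otimes\cdots\otimes h_{s_\nu}$ lexicographically. With $z_l=(x_l,y_l)$, the partial sums are
$$S_{\bf t}(z)=\sum_{{\bf s}\prec{\bf t}}h_{\bf s}(z)=\sum_{l=1}^\nu\ \prod_{i<l}h_{t_i}(z_i)\sum_{s<t_l}h_s(z_l)\prod_{i>l}h(z_i).$$
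In particular $|S_{\bf t}|\le\nu q$. Suppose that all $x_l\ne0$, which has probability $(1-1/q)^\nu\ge1/4$, and take ${\bf t}={\bf t}(z)=(y_l/x_l)_l$. Summing the geometric series in $s$ gives
$$|S_{\bf t}(z)|=\Big|\sum_l\Big(1-\frac1q\Big)^{l-1}\frac{1-e(-t_l/q)}{q(e(1/q)-1)}\Big|\ge\frac1{8\pi}\sum_l\Big(1-\cos\frac{2\pi t_l}q\Big).$$
The $t_l$ are independent and uniform. By Chebyshev's inequality, $|S_{{\bf t}(z)}(z)|\ge\nu/16\pi$ on a set of measure at least $1/5$. Put ${\bf t}(z)=0$ if some $x_l=0$.

Now view the $h_{\bf s}$ as step functions on $\T^{2\nu}$, constant on cubes of side $1/q$. Their spectra lie in disjoint sets of residue classes mod $q$. Convolve them with the product Fej\'er kernel $\mathcal K$ of order $\nu^5$. If $z$ is uniform and $w$ has density $\mathcal K$, then $z$ and $z-w$ lie in different cubes with probability $O(\nu^{-3}\log\nu)$. So the mean of $|(\mathcal K*S_{{\bf t}(z)})(z)-S_{{\bf t}(z)}(z)|$ is $O(\nu^{-1}\log\nu)$. Thus $\max_{\bf t}|\mathcal K*S_{\bf t}|>\nu/60$ on an open set of measure greater than $1/6$.

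List the terms of the polynomials $\mathcal K*h_{\bf s}$ in the order of ${\bf s}$. There are at most $(2\nu^5+1)^{2\nu}$ of them. Finally substitute $z=(bx,b^2x,\dots,b^{2\nu}x)$ with $b$ a large integer. The frequencies remain distinct, and the law of $z$ tends weakly to Haar measure as $b\to\infty$.
\end{proof}

For a finite set $P$ of positive integers and weights $\alpha_k>0$, put
$$\Gamma=\sum_{k,\ell\in P}\alpha_k\alpha_\ell G(k,\ell).$$

\begin{lemma}\label{gcd}
For each of the two choices $w=1+\t_P$ and $w=A$, there are $P$ and $\alpha$ with $|P|\le2^\nu$ and $\sum_{k\in P}\alpha_k^2w(k)\le C\nu^{-1/6}\Gamma$.
\end{lemma}

\begin{proof}
For $w=A$ take $P=\{1,\dots,2^\nu\}$ and $\alpha_k=k^{-1/2}$. With $H_d=\sum_{u\le2^\nu/d}1/u$,
$$\Gamma=\sum_d\frac{\phi(d)}{d^2}H_d^2\ge\nu^3/C,\qquad\sum_{k\in P}\frac{A(k)}k=\sum_d\frac{\phi(d)}{d^2}H_d\le C\nu^2 .$$

For $w=1+\t_P$ take $\alpha_k=1$, and let $P$ consist of the divisors of the product of the first $\nu$ primes (sets of this kind go back to G\'al \cite{Ga}). Give the pair $(k,\ell)$ probability $G(k,\ell)/\Gamma$. Then
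$$\sum_{k\in P}w(k)=\Gamma\,\E e^{-|Y|/2},\qquad Y=\log(k/\ell)=\sum_p\xi_p\log p .$$
Here the $\xi_p\in\{0,\pm1\}$ are independent and symmetric, and $\xi_p\ne0$ with probability $1/(1+\sqrt p)$. The number $N$ of nonzero $\xi_p$ has mean $\mu\ge\nu^{1/3}$ and variance at most $\mu$. Given which $\xi_p$ are nonzero, the Erd\H os--Littlewood--Offord inequality \cite{E} bounds the probability that $Y$ lies in a given unit interval by $2^{-N}\binom N{[N/2]}\le N^{-1/2}$. Hence $\E e^{-|Y|/2}\le4/\mu+C\mu^{-1/2}\le C\nu^{-1/6}$.
\end{proof}

\begin{proposition}\label{tower}
Take $T$ and $\gamma_t$ from Lemma \ref{rearr}, and any $P$ and $\alpha$. For all sufficiently large primes $Q_1<\cdots<Q_T$ there is a trigonometric polynomial $f$ with the following properties. Its mean is zero, and $|a_j|\le\e(|j|)$ for a non-increasing $\e\ge0$ with $\|\e\|_{\ell^2}\le C\log\nu$. Moreover,
$$\mathcal Mf(x):=\max_\tau\Big|\sum_{t\le\tau}\gamma_t\sum_{k\in P}\alpha_kf(kQ_tx)\Big|\ge\frac{\nu\sqrt\Gamma}{200}$$
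on a set of measure at least $1/30$.
\end{proposition}

\begin{proof}
Let $D$ be the least common multiple of $P$. We require that $Q_1$ exceed $100$, $T$, $D$ and all $|m_s-m_t|$. We also require that every coset of $Q_1^{-1}\Z/\Z$ have at least $1/6$ of its points in $J$. This holds for large $Q_1$ because $J$ is open. Three further large parameters $N,H,V$ are chosen in this order.

\smallskip\noindent\emph{The tower.}
Choose an integer $U$ with $U+m_t\equiv Q_t\pmod{Q_t^2}$ for all $t$. The integers $r_t=(U+m_t)/Q_t$ are prime to $R=(Q_1\cdots Q_T)^N$. For a divisor $\kappa=\prod Q_t^{i_t}$ of $R$, put $\rho(\kappa)=\prod r_t^{N-i_t}$.

By \cite[Theorem 1.2]{AC}, a free measure preserving action of $\mathbb N_0^p$ on an atomless standard probability space has towers of any rectangular shape and of measure arbitrarily close to $1$. Apply this to multiplication on $\T$ by the primes dividing $RD$. We obtain a set $E$ such that the sets $\{x:\kappa dx\in E\}$, for $\kappa|R$ and $d|D^N$, are disjoint and have total measure at least $0.99$. Split $E$ into sets $E_1,\dots,E_R$ of equal measure. On the \emph{cell} $\{x:\kappa dx\in E_\lambda\}$ define
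$$\Phi(x)=\lambda\rho(\kappa)dx\in\T .$$

Call a cell \emph{good} if $Q_1\cdots Q_T|\kappa$, $D|d$ and $Q_1\nmid\lambda$. For large $N$ the good cells have total measure at least $6/7$. A good cell is invariant under $x\mapsto x+1/Q_1$, and this shift adds to $\Phi$ an element of order $Q_1$. So the set $X$ of points of good cells with $\Phi(x)\in J$ has measure at least $1/7$.

\smallskip\noindent\emph{A random function.}
We use Gaussian sums of dilates, as in Bourgain \cite{Bo}. Let $\chi_j$ be independent standard complex Gaussians, and put
$$B(x)=\sum_{d|D^N}\frac{e(dx)}{\sqrt d},\qquad W(x)=\frac1{\sqrt V}\sum_{\substack{2H<j\le e^V\\(j,D)=1}}\frac{\chi_j}{\sqrt j}B(jx).$$
Define $F(x)=W(\kappa x)e(\Phi(x))$ on the cell $(\kappa,d,\lambda)$, and $F=0$ off the tower. If $x$ lies in a good cell and $k\in P$, then $kQ_tx$ lies in the cell $(\kappa/Q_t,d/k,\lambda)$. Consequently
$$F(kQ_tx)=W(k\kappa x)\,e\big((U+m_t)\Phi(x)\big).$$
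On $X$ we therefore have $\mathcal MF(x)\ge|Z(\kappa x)|\,\nu/60$, where $Z=\sum_k\alpha_kW_k$.

Put $B^*=\sum_k\alpha_kB_k$. The variable $Z(y)$ is complex Gaussian with variance $V^{-1}\sum_j|B^*(jy)|^2/j$. For irrational $y$, partial summation shows that this tends to $\|B^*\|_2^2\,\phi(D)/D$ as $V\to\infty$. As $N\to\infty$ we have $\langle B_k,B_\ell\rangle\to G(k,\ell)D/\phi(D)$, so the limiting variance exceeds $\Gamma/2$ for large $N$. A complex Gaussian exceeds its standard deviation in modulus with probability $1/e$, and $1/(7e)>1/20$. Hence, for any $H$ and all large $V$,
\begin{equation}\label{large}
\mathcal MF\ge\nu\sqrt\Gamma/120\quad\text{on a set of pairs $(\chi,x)$ of measure at least }1/20 .
\end{equation}

\smallskip\noindent\emph{Its Fourier coefficients.}
Write $F(x)=\sum_\kappa W(\kappa x)\psi_\kappa(x)$, where $\psi_\kappa$ is the restriction of $e(\Phi)$ to the cells with first index $\kappa$. The piece of $\psi_\kappa$ on the cell $(\kappa,d,\lambda)$ has spectrum in $\lambda\rho(\kappa)d+\kappa\Z$. The cells are disjoint and have equal measure. For each $d$, a fraction $1/\kappa$ of the $\lambda$ gives any prescribed class mod $\kappa$. Thus for every $m$,
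\begin{equation}\label{classes}
\sum_{i\equiv m\ (\kappa)}|\widehat\psi_\kappa(i)|^2=\|\psi_\kappa\|_2^2/\kappa .
\end{equation}

Let $\widetilde F$ be obtained from $F$ by keeping only the frequencies $|i|\le H$ in each $\psi_\kappa$. Since $\E|W(x)|^2\le2\|B\|_\infty^2$, we can fix $H$ so that, for all $V\ge1$,
\begin{equation}\label{err1}
\big(\E\|\mathcal M(F-\widetilde F)\|_2^2\big)^{1/2}\le\nu\sqrt\Gamma/6000 .
\end{equation}

The $m$th Fourier coefficient of $\widetilde F$ is
$$V^{-1/2}\sum_{\kappa dj+i=m}\chi_j(dj)^{-1/2}\widehat\psi_\kappa(i).$$
Each $j$ occurs at most once in this sum, because $j>2H$ and the products $\kappa d$ are distinct. Each pair $(\kappa,i)$ also occurs at most once, because $dj$ determines $d$ and $j$. In every term, $dj=(m-i)/\kappa\ge m/2\kappa$. By \eqref{classes}, the coefficient is a complex Gaussian of variance at most
$$\frac2{Vm}\sum_\kappa\|\psi_\kappa\|_2^2\le\frac2{Vm}.$$
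For large $V$ it vanishes unless $1\le m\le e^{2V}$. Put $\eta(m)=(2/Vm)^{1/2}$ in that range and $\eta(m)=0$ otherwise. Then $\sum\eta(m)^2\le6$.

\smallskip\noindent\emph{Truncation.}
Write $\widetilde F=F'+F''$, where $F'$ keeps the coefficients of modulus at most $L\eta(m)$. The Gaussian fourth moment gives $\E|\widehat{F''}(m)|^2\le2\eta(m)^2/L^2$. With $k',\ell'$ as in Section \ref{aux}, it follows that
$$|\E\langle F''_k,F''_\ell\rangle|\le2L^{-2}\sum_{u\ge1}\eta(uk')\eta(u\ell')\le12L^{-2}G(k,\ell).$$
For $k,\ell\in P$ and $s\ne t$ we have $G(kQ_s,\ell Q_t)\le G(k,\ell)/T$. So the $T$ functions $\sum_k\alpha_kF''_{kQ_t}$ of $(\chi,x)$ have a Gram matrix with absolute row sums at most $24\Gamma/L^2$. By \eqref{RM},
\begin{equation}\label{err2}
\big(\E\|\mathcal MF''\|_2^2\big)^{1/2}\le C\sqrt\Gamma\,L^{-1}\log(T+1)\le\nu\sqrt\Gamma/6000,
\end{equation}
if $L$ is a large constant times $\log\nu$.

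By \eqref{large}, \eqref{err1}, \eqref{err2} and Chebyshev's inequality, $\mathcal MF'\ge\nu\sqrt\Gamma/200$ on a set of pairs of measure at least $1/30$. Fubini's theorem gives a value of $\chi$ for which $f=F'$ and $\e=L\eta$ have the required properties.
\end{proof}

We now finish the proof of Theorem \ref{counter}. Let $\nu$ run through the large powers of $2$. For each $\nu$ take $P$ and $\alpha$ from Lemma \ref{gcd}, and a polynomial $f^{(\nu)}$ from Proposition \ref{tower}. Let $K$ be the union of all the groups $Q_tP$.

Choose the primes one after another. Each new prime $Q$ should exceed all earlier elements of $K$, and also $4^n$ for every index $n$ that its group will occupy. If $m<n$ belong to different groups, then $(k_m,k_n)/k_n\le4^{-n}$. Therefore
$$\t_K(Q_tk)\le\t_P(k)+1,\qquad A(Q_tk)\le2A(k)\qquad(k\in P).$$

Give the element $Q_tk$ the coefficient $\nu^{1/30}\gamma_t\alpha_k/(\nu\sqrt\Gamma)$. The indices $n$ used at stage $\nu$ satisfy $\log n\le C\nu\log\nu$. So this stage contributes at most
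$$C\nu^{1/15-2}\,\nu^{-1/6}(\nu\log\nu)^2=C\nu^{-1/10}\log^2\nu$$
to the series \eqref{Tcond} or \eqref{Acond}, respectively, written with $|c_n|^2$. These bounds are summable.

Put $f=\sum_\nu\pm\nu^{-1/30}f^{(\nu)}$ with independent random signs. The majorants of the terms are non-increasing, and their $\ell^2$ norms are at most $C\nu^{-1/30}\log\nu$. Their sum, increased by $1/j$, is a majorant of $f$ satisfying \eqref{H2} with $\Sigma=0$.

Fix $\nu$ and a point $x$ of the set given by Proposition \ref{tower}. Fix also all signs but the $\nu$th. By the triangle inequality, for at least one value of that sign, some partial sum of stage $\nu$ of \eqref{series} has modulus at least $1/200$. This event therefore has product measure at least $1/60$. By Fatou's lemma it occurs for infinitely many $\nu$ on a set of product measure at least $1/60$. For some choice of signs, then, \eqref{series} diverges on a set of positive measure. Passing to suitable real or imaginary parts of $f$ and of $(c_n)$ preserves the hypotheses and the divergence. \qed

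\end{document}
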